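\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Nn}{\mathbb N}
\newcommand{\im}{{\rm i}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tr}{\mathcal T}
\newcommand{\hM}{\widehat M}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bR}{\mathbf R}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bh}{\mathbf h}
\newcommand{\bphi}{\boldsymbol\varphi}

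\begin{document}

\title{A short proof of small energy scattering for the nonlinear
Klein Gordon equation with bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bambusi and Cuccagna proved that, under a nonlinear Fermi golden rule,
every small energy solution of a nonlinear Klein Gordon equation with a
potential in $\R^3$ scatters to a free wave, whatever the number and
the multiplicity of the bound states. We give a short proof of their
theorem. The discrete modes are estimated by Plancherel's theorem in
time, from the sole fact that they cannot radiate more energy than the
solution has. The proof uses no symplectic structure and derives no
damped equation for the discrete modes.
\end{abstract}

\section{Introduction}

This note concerns the long time behavior of small real solutions of
\begin{equation}\label{NLKG}
u_{tt}+Lu+\beta'(u)=0,\qquad L=-\Delta+V+m^2,\qquad (t,x)\in\R\times\R^3,
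\end{equation}
where $L$ is positive, $V$ is short range and $|\beta'(u)|\lesssim|u|^3$.
Each eigenvalue $\omega_j^2$ of $L$ gives localized periodic solutions
of the linearized equation. Bambusi and Cuccagna \cite{BC} showed that,
under nonresonance conditions and a nondegeneracy condition known as
the Fermi golden rule (FGR), all small energy solutions of \eqref{NLKG}
are nevertheless asymptotically free. We reprove this result in full.

The mechanism was found by Sigal \cite{Sig} and developed by Buslaev
and Perelman \cite{BP} and by Soffer and Weinstein \cite{SW}, who
treated \eqref{NLKG} with one eigenvalue. If $z_j$ are the amplitudes
of the discrete modes, a monomial $z^\mu$ with $\mu\cdot\omega>m$
oscillates inside the continuous spectrum and emits radiation. The
point is to show that such monomials are square integrable in time. In
\cite{BC} this takes three changes of variables: a Birkhoff normal form
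on the energy space, the subtraction of an outgoing wave of infinite
energy, and a second normal form for the discrete modes. One arrives at
a damped equation for $z$, and the damping has the right sign because
the first change of variables is canonical. The decay rates of Lei, Liu
and Yang \cite{LLY} belong to the same line of work.

The simplest approach known to us is that of Cuccagna and Maeda
\cite{CM1,CM2}, written for the Schr\"odinger equation. They replace
the Birkhoff normal form with a finite dimensional family of
approximate solutions, the \emph{refined profile}. The remainder is
taken symplectically orthogonal to the profile, the outgoing wave is
subtracted from it, and the damping is found by differentiating the
energy of the profile. Cuccagna, Maeda and Scrobogna \cite{CMS} use
refined profiles for a one dimensional Klein Gordon equation with
simple eigenvalues. They keep the symplectic decomposition and obtain
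the damping from a functional derived from Kowalczyk and Martel
\cite{KM}, coupled with two virial estimates.

We keep the algebraic part of the refined profile and replace the
computation of the damping with the following observation. By the
spectral theorem, a source $a(t)G(x)$ acting during $[0,T]$ creates a
wave of energy $\int|\hat a(\sigma)|^2q(\sigma)^2d\sigma$, where $q^2$
is the spectral density of $G$. If $a$ oscillates with frequency close
to $\lambda$, this is close to $2\pi q(\lambda)^2\|a\|^2_{L^2(0,T)}$.
The energy of the radiation is bounded a priori and the FGR says that
$q(\lambda)\ne0$. Hence $a$ is bounded in $L^2$, uniformly in $T$.
Lemma \ref{rad} makes this precise.

There is now no sign to discover, since we start from a norm. So we
need neither canonical transformations nor symplectic orthogonality,
and the fixed spectral projections of $L$ suffice. The outgoing wave,
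with its singular resolvents and their decay estimates, does not
appear, and no Lyapunov or virial functional takes its place. Multiple
eigenvalues require no separate treatment.

The profile of Section \ref{profile} is that of \cite{CM2,CMS} without
its orthogonality conditions; it is also an instance of the
parameterization method \cite{CFL}. The idea that bounded energy
controls the time Fourier transform of a source on the continuous
spectrum occurs in the work of Komech and Komech on global attractors,
see \cite[Proposition 2.3]{KoKo}. Our contribution is to use this idea
as the FGR estimate, and to check that the resulting nondegeneracy
condition is exactly the one of \cite{BC}. Besides standard spectral
theory and well posedness, we quote two linear results, Theorems
\ref{decay} and \ref{free}. No result of \cite{BC} is used in Sections
\ref{first}--\ref{nonlinear}. Their normal form is recalled in the
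Appendix only because their hypothesis is phrased in terms of it.

\section{Statement of the main result}

We use the hypotheses of \cite{BC}, with the same labels.
\begin{itemize}
\item[(H1)] $V$ is real and smooth, with bounded derivatives of all
orders. For some $s>5/2$, fixed from now on, $V$ and its derivatives of
order at most $2$ are $O(\langle x\rangle^{-2s})$.
\item[(H2)] Zero is not an eigenvalue or a resonance of $-\Delta+V$:
if $\Delta u=Vu$ and $|u|\lesssim\langle x\rangle^{-1}$, then $u=0$.
\end{itemize}
The mass $m>0$ is such that $L>0$. The spectrum of $L$ consists of the
absolutely continuous part $[m^2,\infty)$ and of finitely many
eigenvalues $\omega_j^2$, with $0<\omega_1\le\dots\le\omega_n<m$ and
real orthonormal eigenfunctions $\varphi_j$. Let $N$ be the integer
part of $m/\omega_1$.
\begin{itemize}
\item[(H3)] None of the ratios $m/\omega_j$ is an integer.
\item[(H4)] $\mu\cdot\omega\ne m$ for $\mu\in\mathbb Z^n$ with
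$|\mu|:=\sum|\mu_j|\le2N+3$.
\item[(H5)] The distinct values among the $\omega_j$ satisfy no
nontrivial integer relation with coefficient vector of length
$|\mu|\le2N+3$.
\item[(H6)] $\beta(u)=u^4\tilde\beta(u)$, with $\tilde\beta$ real and
smooth and $|\tilde\beta^{(j)}(u)|\le C_j\langle u\rangle^{-j}$ for all
$j\ge0$.
\end{itemize}
For $\mu\in\Nn_0^n$, the inequality $\mu\cdot\omega\le m$ forces
$|\mu|\le N$. So (H3)--(H5) give
\begin{equation}\label{nonres}
\mu\cdot\omega\notin\{\omega_1,\dots,\omega_n,m\}\qquad
\text{for all $\mu\in\Nn_0^n$ with $|\mu|\ge2$.}
\end{equation}

We turn to the FGR. Call $\mu\in\Nn_0^n$ \emph{light} if
$\mu\cdot\omega<m$ and \emph{heavy} if $\mu\cdot\omega>m$. Write
$\nu<\mu$ if $\nu\ne\mu$ and $\nu_j\le\mu_j$ for all $j$. Let $\hM$ be
the set of minimal heavy indices; they satisfy $2\le|\mu|\le N+1$. Set
\[
\hL=\{\mu\cdot\omega:\mu\in\hM\},\qquad
\hM_\lambda=\{\mu\in\hM:\mu\cdot\omega=\lambda\}.
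\]
For the unit indices put $A_{e_j}=\varphi_j/\sqrt{2\omega_j}$. For
$|\mu|\ge2$ define recursively
\begin{equation}\label{rec}
\begin{aligned}
G_\mu&=\Big[\beta'\Big(\sum_{0<\nu<\mu}z^\nu A_\nu\Big)\Big]_\mu
&&\text{for $\mu$ light or in $\hM$,}\\
A_\mu&=-\big(L-(\mu\cdot\omega)^2\big)^{-1}G_\mu&&\text{for $\mu$ light,}
\end{aligned}
\end{equation}
where $[\,\cdot\,]_\mu$ is the Taylor coefficient of $z^\mu$ at $z=0$.
By \eqref{nonres} and Lemma \ref{gap} below these are well defined
Schwartz functions. For $B=\sqrt L$, $\lambda>m$ and $h$ a Schwartz
function, let
\begin{equation}\label{gamma}
\gamma_\lambda(h)=\lim_{\delta\to0^+}\frac1{2\delta}
\big\|1_{(\lambda-\delta,\lambda+\delta)}(B)h\big\|_{L^2}^2
\end{equation}
be the spectral density of $h$ at $\lambda$. The limit exists, see
\eqref{half}.
\begin{itemize}
\item[(H7)] There is $c>0$ such that, for all $z\in\C^n$ close to $0$,
\[
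\sum_{\lambda\in\hL}\gamma_\lambda\Big(\sum_{\mu\in\hM_\lambda}z^\mu G_\mu\Big)
\ge c\sum_{\mu\in\hM}|z^\mu|^2 .
\]
\end{itemize}
In \cite{BC} this hypothesis is written with normal form coefficients
in place of the $G_\mu$. The Appendix shows that this makes no
difference.

\begin{proposition}\label{same}
Assume {\rm(H1)--(H6)}. Then {\rm(H7)} is equivalent to hypothesis
{\rm(H7)} of \cite[Section 5.1]{BC}. It also follows from the matrix
condition {\rm(H7$'$)} stated there.
\end{proposition}

Let $K_0(t)=\sin(t\sqrt{-\Delta+m^2})/\sqrt{-\Delta+m^2}$. A pair
$(r,p)$ is \emph{admissible} if $2/r+3/p=3/2$ and $2\le p\le6$.

\begin{theorem}[Bambusi and Cuccagna]\label{main}
Under {\rm(H1)--(H7)} there are $\epsilon_0,C>0$ with the following
property. If $\epsilon:=\|(u_0,v_0)\|_{H^1\times L^2}<\epsilon_0$, the
solution of \eqref{NLKG} with data $(u_0,v_0)$ is global, and
\begin{equation}\label{scat}
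\lim_{t\to\pm\infty}\|u(t)-K_0'(t)u_\pm-K_0(t)v_\pm\|_{H^1}=0
\end{equation}
for some $(u_\pm,v_\pm)$ of norm at most $C\epsilon$ in
$H^1\times L^2$. Moreover $u=A+\widetilde u$, where for every $k$ we
have $|A(t,x)|\le C_k(t)\langle x\rangle^{-k}$ with $C_k(t)\to0$ as
$|t|\to\infty$, and
\begin{equation}\label{str}
\|\widetilde u\|_{L^r_tW_x^{\frac1p-\frac1r+\frac12,p}}\le C\epsilon
\qquad\text{for all admissible $(r,p)$.}
\end{equation}
\end{theorem}

\begin{remark}
The proof uses (H3)--(H5) only through \eqref{nonres}; the analogous
condition appears in \cite{CM2}. If $L$ has no eigenvalues,
(H3)--(H5) and (H7) are void and the proof applies with all terms
containing $z$ omitted.
\end{remark}

We write $\langle f,g\rangle=\int f\bar g\,dx$ and
$\|f\|_{H^{k,a}}=\|\langle x\rangle^af\|_{H^k}$. The letter $\Sc$
denotes Schwartz functions with values in $\C$ or $\C^2$. Constants
implicit in $\lesssim$ depend only on $V,m,\beta$, and never on the
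time interval.

\section{Global well posedness and first order formulation}\label{first}

For $\bu=(u,u_t)$, equation \eqref{NLKG} reads
\begin{equation}\label{sys}
\dot\bu=\bL\bu+\bN(\bu),\qquad
\bL(u,v)=(v,-Lu),\quad \bN(u,v)=(0,-\beta'(u)).
\end{equation}
On the complex space $\E=H^1\times L^2$ we use the scalar product
$(\bh,\mathbf k)=\langle Lh_1,k_1\rangle+\langle h_2,k_2\rangle$. Its
norm $\|\cdot\|$ is equivalent to the usual one. The operator $\im\bL$
is selfadjoint, so $U(t)=e^{t\bL}$ is unitary. For $V=0$ we write
$\bL_0$ and $U_0(t)$. We also use the spaces
\[
\E_{\pm s}=H^{1,\pm s}\times H^{0,\pm s},\qquad
\Zc=H^{2,s}\times H^{1,s}\subset\E_s,
\]
and the bound
$|(\bh,\mathbf k)|\lesssim\|\bh\|_{\E_{-s}}\|\mathbf k\|_{\E_s}$.

By (H6),
\begin{equation}\label{beta}
|\beta^{(k)}(u)|\lesssim|u|^{4-k},\qquad0\le k\le3.
\end{equation}
Since $H^1\subset L^6$, the map $\bN$ is Lipschitz on bounded sets of
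real vectors of $\E$. Hence \eqref{sys} is locally well posed, and it
conserves $\frac12\|\bu\|^2+\int\beta(u)\,dx=\frac12\|\bu\|^2+O(\|\bu\|^4)$,
see \cite[Chapter 6]{CH}. For small $\epsilon$ we get a global solution
$\bu\in C(\R,\E)\cap C^1(\R,L^2\times H^{-1})$ with
\begin{equation}\label{energy}
\sup_t\|\bu(t)\|\lesssim\epsilon .
\end{equation}
This is our only use of the Hamiltonian nature of \eqref{NLKG}.

For $j=1,\dots,n$ and $z\in\C^n$ set
\[
\bphi_j=(2\omega_j)^{-1/2}(\varphi_j,-\im\omega_j\varphi_j),\quad
\bphi_{-j}=\overline{\bphi_j},\quad\omega_{-j}=-\omega_j,\quad z_{-j}=\bar z_j.
\]
From now on, sums over $j$ run over $\pm1,\dots,\pm n$. We have
$\bL\bphi_j=-\im\omega_j\bphi_j$. Let $P_d$ be the orthogonal
projection onto the span of the $\bphi_j$, and let $P_c=1-P_d$. On
$P_c\E$ the spectrum of $\im\bL$ is $\{|\sigma|\ge m\}$. The map
$Jz=\sum_jz_j\bphi_j$ is a real linear isomorphism from $\C^n$ onto the
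real vectors of $P_d\E$.

\begin{lemma}\label{gap}
The $\bphi_j$ belong to $\Sc$. If $-m<\tau<m$ and $\bK\in\Sc$, there
are unique numbers $c_j$, vanishing unless $\omega_j=\tau$, and a unique
$\bh\in\Sc$ orthogonal to $\ker(\bL+\im\tau)$, such that
\[
(\bL+\im\tau)\bh-\sum_jc_j\bphi_j+\bK=0 .
\]
\end{lemma}
\begin{proof}
Since $\tau$ is outside the essential spectrum of $\im\bL$, the space
$\E$ is the orthogonal sum of the kernel and the range of
$\bL+\im\tau$. So it suffices to show that $(\bL+\im\tau)\bh\in\Sc$
implies $\bh\in\Sc$. In this case $h_2+\im\tau h_1$ and
$g=(L-\tau^2)h_1$ are in $\Sc$, and
\[
h_1=(-\Delta+m^2-\tau^2)^{-1}(g-Vh_1).
\]
This resolvent maps $H^{k,a}$ to $H^{k+2,a}$ for all $k,a$. Iterating,
the decay of $V$ gives $h_1\in H^{0,a}$ for all $a$. The boundedness of
the derivatives of $V$ then gives $h_1\in H^{k,a}$ for all $k,a$.
\end{proof}
In particular $P_c$ is bounded on $\E_s$ and on $\Zc$.

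\section{The refined profile}\label{profile}

For $\alpha=(\mu,\nu)\in\Nn_0^{2n}$ let $z^\alpha=z^\mu\bar z^\nu$. The
\emph{frequency} of this monomial is $\tau_\alpha=(\mu-\nu)\cdot\omega$.
We call $\alpha$ light or heavy when $\mu+\nu$ is so, \emph{minimal}
when $\mu+\nu\in\hM$, and \emph{holomorphic} when $\nu=0$. In the last
case we write $\mu$ for $(\mu,0)$. Set
\[
\rho(z)=\sum_{\mu\in\hM}|z^\mu|.
\]
For $|z|\le1$ the definitions give at once:
\begin{itemize}
\item[(a)] If $\alpha$ is light, then $|\tau_\alpha|<m$.
\item[(b)] If $\alpha$ is heavy, then $|z^\alpha|\le\rho(z)$, and
$|z^\alpha|\le|z|\rho(z)$ unless $\alpha$ is minimal. In particular
$|z|^{N+1}\lesssim\rho(z)$.
\item[(c)] If $\alpha$ is minimal and $\tau_\alpha>m$, then $\alpha$ is
holomorphic.
\end{itemize}
For a vector field $X$ on $\C^n$ let
$\partial_X=\sum_jX_j\partial_{z_j}$, where $X_{-j}=\overline{X_j}$.

\begin{proposition}\label{prof}
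There are polynomials in $(z,\bar z)$,
\[
\Phi(z)=Jz+O(|z|^2)\in\Sc(\R^3,\R^2),\qquad X(z)\in\C^n,
\]
and vectors $\bG_\alpha\in\Sc$, such that for $|z|\le1$:
\begin{itemize}
\item[\rm(i)] $\bL\Phi+\bN(\Phi)-\partial_X\Phi=\bS+\bR_0$, where
\[
\bS(z)=\sum_{\alpha\ \rm minimal}z^\alpha\bG_\alpha,\qquad
\|\bR_0(z)\|_\Zc\lesssim|z|\rho(z);
\]
\item[\rm(ii)] $|\partial_Xz^\alpha+\im\tau_\alpha z^\alpha|\lesssim|z|\rho(z)$
for minimal $\alpha$;
\item[\rm(iii)] $\bG_\mu=(0,-G_\mu)$ for $\mu\in\hM$.
\end{itemize}
\end{proposition}
\begin{proof}
With sums over the light $\alpha$ of degree at least $2$, we look for
\[
\Phi=Jz+\sum_\alpha z^\alpha\Phi_\alpha,\qquad
X_j=-\im\omega_jz_j+\sum_\alpha c_{j\alpha}z^\alpha .
\]
Replace $\beta'$ with its Taylor polynomial of degree $N+1$. This
changes $\bN(\Phi)$ by $O(|z|^{N+2})=O(|z|\rho)$ in $\Zc$, and makes
$\bL\Phi+\bN(\Phi)-\partial_X\Phi$ a polynomial with coefficients in
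$\Sc$ and no terms of degree less than $2$. The coefficient of a light
$z^\alpha$ is
\[
(\bL+\im\tau_\alpha)\Phi_\alpha-\sum_jc_{j\alpha}\bphi_j+\bK_\alpha,
\]
where $\bK_\alpha\in\Sc$ depends only on the terms of $\Phi$ and $X$ of
degree less than $|\alpha|$. By (a) and Lemma \ref{gap} we can make
these coefficients vanish, by induction on the degree, with
$c_{j\alpha}=0$ unless $\tau_\alpha=\omega_j$. Conjugation exchanges
the equations for $(\mu,\nu)$ and $(\nu,\mu)$. So, by uniqueness,
$\Phi$ is real and $X_{-j}=\overline{X_j}$ at each step. Only heavy
monomials are left, and (b) gives (i).

Let $z^\mu\bar z^\nu$ be a nonlinear monomial of $X_j$, with $j>0$. Its
frequency is $\omega_j$, so \eqref{nonres} gives
\begin{equation}\label{mixed}
\nu\ne0,\qquad\mu\cdot\omega>\omega_j .
\end{equation}
Each term of $\partial_Xz^\alpha+\im\tau_\alpha z^\alpha$ is obtained
from $z^\alpha$ by replacing a factor $z_j$ or $\bar z_j$ with such a
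monomial or its conjugate. By \eqref{mixed}, its modulus is
$|z^\nu|\le|z|$ times that of a heavy monomial. This proves (ii).

Each monomial of $X_{\pm j}$, $j>0$, contains a conjugate variable,
except for $-\im\omega_jz_j$. Therefore, if $A(z)$ is the first
component of $\Phi(z)$, the holomorphic coefficients are
\begin{equation}\label{holo}
\big[\bL\Phi+\bN(\Phi)-\partial_X\Phi\big]_\mu
=(\bL+\im\mu\cdot\omega)\Phi_\mu-\big(0,[\beta'(A)]_\mu\big).
\end{equation}
Here $[\beta'(A)]_\mu$ involves only the $[A]_\nu$ with $0<\nu<\mu$.
For light $\mu$, the vanishing of \eqref{holo} gives
$(L-(\mu\cdot\omega)^2)[A]_\mu=-[\beta'(A)]_\mu$, which is the
recursion \eqref{rec}. So $[A]_\mu=A_\mu$ for light $\mu\ne0$, and
$[\beta'(A)]_\mu=G_\mu$ for $\mu\in\hM$. For the latter indices
$\Phi_\mu=0$, and (iii) follows.
\end{proof}

\section{Linear theory}\label{linear}

\subsection{Dispersive estimates}

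Time norms are taken on an arbitrary interval $[0,T]$. Let
$\|w\|_{\rm St}$ be the supremum of the norms in \eqref{str} over the
admissible pairs. It controls $\|w\|_{L^2L^6}$. We quote two results.

\begin{theorem}[Komech and Kopylova {\cite[Section 3.2]{KK}}]\label{decay}
Let $V$ be real, with $|V|+|\nabla V|\lesssim\langle x\rangle^{-b}$ for
some $b>3$, and assume {\rm(H2)}. For $s>5/2$,
\[
\|U(t)P_c\bh\|_{\E_{-s}}\lesssim\langle t\rangle^{-3/2}\|\bh\|_{\E_s},\qquad t\in\R.
\]
\end{theorem}

\begin{theorem}[Free Strichartz estimates, see \cite{KT,MNO,DF}]\label{free}
If $\dot\bw=\bL_0\bw+\bF$, then
\[
\|\bw\|_{L^\infty\E}+\|w_1\|_{\rm St}\lesssim\|\bw(0)\|+
\|\bF\|_{L^1\E+L^2(W^{11/6,6/5}\times W^{5/6,6/5})}.
\]
\end{theorem}

By H\"older's inequality, the last norm is controlled by that of
\[
\F=L^1\E+L^2\Zc .
\]
We combine the two theorems in the usual way, compare \cite{Kato,RS}.

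\begin{lemma}\label{disp}
We have
\begin{equation}\label{dual}
\Big\|\int_0^TU(-t)P_c\bF(t)\,dt\Big\|\lesssim\|\bF\|_{L^1\E+L^2\E_s}
\lesssim\|\bF\|_\F .
\end{equation}
If $\dot\bw=\bL\bw+P_c\bF$ and $\bw(0)\in P_c\E$, then
\begin{equation}\label{led}
\|\bw\|_{L^2\E_{-s}}+\|w_1\|_{\rm St}\lesssim\|\bw(0)\|+\|\bF\|_\F .
\end{equation}
\end{lemma}
\begin{proof}
For $\bF\in L^1\E$, \eqref{dual} is clear. For $\bF\in L^2\E_s$, the
square of the left side is
$\iint(U(t'-t)P_c\bF(t),\bF(t'))\,dt\,dt'$, and we apply Theorem
\ref{decay} and Young's inequality.

Let $\chi=\langle\kappa x\rangle^{-s}$, so that
$|\nabla\chi|\le s\kappa\chi$. For a fixed small $\kappa>0$,
\[
\mathop{\rm Re}(\bh,\chi^2\bh)=\|\chi\bh\|^2-\|h_1\nabla\chi\|_{L^2}^2
\gtrsim\|\bh\|^2_{\E_{-s}} .
\]
Take $\bh(t)=U(t)\bh_0$ with $\bh_0\in P_c\E$. Integrating and using
\eqref{dual},
\[
\|\bh\|_{L^2\E_{-s}}^2\lesssim
\Big|\Big(\bh_0,\int_0^TU(-t)P_c\chi^2\bh(t)\,dt\Big)\Big|
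\lesssim\|\bh_0\|\,\|\bh\|_{L^2\E_{-s}} .
\]
In Duhamel's formula for $\bw$, this bounds in $L^2\E_{-s}$ the
contribution of $\bw(0)$ and, by Minkowski's inequality, that of a
source in $L^1\E$. For a source in $L^2\Zc$ use Theorem \ref{decay} and
Young's inequality again. Finally
\begin{equation}\label{flat}
\dot\bw=\bL_0\bw+P_c\bF-(0,Vw_1),\qquad
\|(0,Vw_1)\|_\Zc\lesssim\|\bw\|_{\E_{-s}}
\end{equation}
by (H1), so Theorem \ref{free} bounds $\|w_1\|_{\rm St}$.
\end{proof}

\subsection{The energy radiated by an oscillating source}

Let $\bG\in\E_s$. The Fourier transform of the spectral measure of
$\im\bL$ at $P_c\bG$ is $(U(t)P_c\bG,\bG)$, which is integrable by
Theorem \ref{decay}. So this measure has the continuous density
\[
q_\sigma(\bG)^2=\frac1{2\pi}\int_\R e^{\im\sigma t}(U(t)P_c\bG,\bG)\,dt .
\]
Each $q_\sigma$ is a bounded seminorm on $\E_s$, defined by a Hermitian
form. From $\int|e^{\im at}-1|\langle t\rangle^{-3/2}dt\lesssim|a|^{1/2}$
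we get
\begin{equation}\label{holder}
|q_\sigma(\bG)-q_\lambda(\bG)|\le|q_\sigma(\bG)^2-q_\lambda(\bG)^2|^{1/2}
\lesssim|\sigma-\lambda|^{1/4}\|\bG\|_{\E_s}.
\end{equation}
For $\bG=(0,h)$ we have
$(U(t)P_c\bG,\bG)=\langle\cos(tB)P_ch,h\rangle$, where $P_ch$ is the
part of $h$ orthogonal to the $\varphi_j$. Hence the limit
\eqref{gamma} exists, and
\begin{equation}\label{half}
\gamma_\lambda(h)=2q_\lambda((0,h))^2,\qquad\lambda>m .
\end{equation}

The next lemma is the main step. It is a partial converse of
\eqref{dual}.

\begin{lemma}\label{rad}
Let $0<\delta\le1$ and let $\Sigma\subset\R$ be a finite set whose
points are at least $2\delta$ apart. Let
$\bS=\sum_{\tau\in\Sigma}\bS_\tau$ with $\bS_\tau\in C^1([0,T],\E_s)$,
and put
\[
d=\sum_{\tau\in\Sigma}\Big(\|\bS_\tau\|_{L^\infty\E_s}
+\|\dot\bS_\tau+\im\tau\bS_\tau\|_{L^2\E_s}\Big).
\]
Then, for each $\lambda\in\Sigma$,
\[
\|q_\lambda(\bS_\lambda)\|_{L^2(0,T)}\lesssim
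\Big\|\int_0^TU(-t)P_c\bS(t)\,dt\Big\|+\delta^{1/4}\|\bS\|_{L^2\E_s}+\frac d\delta .
\]
\end{lemma}
\begin{proof}
Write $\hat\bF(\sigma)=\int_0^Te^{\im\sigma t}\bF(t)\,dt$. By the
spectral theorem,
\begin{equation}\label{spectral}
\Big\|\int_0^TU(-t)P_c\bS(t)\,dt\Big\|^2=\int_\R q_\sigma(\hat\bS(\sigma))^2d\sigma .
\end{equation}
An integration by parts gives
\[
\im(\sigma-\tau)\hat\bS_\tau(\sigma)=\big[e^{\im\sigma t}\bS_\tau(t)\big]_0^T
-\int_0^Te^{\im\sigma t}(\dot\bS_\tau+\im\tau\bS_\tau)\,dt .
\]
By Plancherel's theorem, the norms of the $\hat\bS_\tau$ in
$L^2(\{|\sigma-\tau|\ge\delta\},\E_s)$ therefore add up to
$O(d/\delta)$. With $I=(\lambda-\delta,\lambda+\delta)$, it follows that
$\hat\bS_\lambda-1_I\hat\bS$ is $O(d/\delta)$ in $L^2(\R,\E_s)$. Using
Plancherel's theorem again, and then \eqref{holder},
\begin{align*}
\sqrt{2\pi}\,\|q_\lambda(\bS_\lambda)\|_{L^2(0,T)}
&=\|q_\lambda(\hat\bS_\lambda)\|_{L^2(\R)}
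\le\|q_\lambda(\hat\bS)\|_{L^2(I)}+Cd/\delta\\
&\le\|q_\sigma(\hat\bS(\sigma))\|_{L^2(I)}
+C\delta^{1/4}\|\bS\|_{L^2\E_s}+Cd/\delta .
\end{align*}
We conclude by \eqref{spectral}.
\end{proof}

\section{Nonlinear estimates}\label{nonlinear}

Let $\epsilon>0$ be small. Since $P_d\Phi(z)=Jz+O(|z|^2)$, the inverse
function theorem and \eqref{energy} give a $C^1$ function $z(t)$ such
that
\begin{equation}\label{dec}
\bu=\Phi(z)+\bw,\qquad P_d\bw=0,\qquad
\sup_t\big(|z(t)|+\|\bw(t)\|\big)\lesssim\epsilon .
\end{equation}
Write the first component as $u=A(z)+w$, and set $y=\dot z-X(z)$. By
Proposition \ref{prof}(i), equation \eqref{sys} becomes
$\dot\bw+Jy=\bL\bw+\bS+\bR$, where
\[
\bR=\bR_0(z)-(D\Phi(z)-J)y+\bN(\Phi(z)+\bw)-\bN(\Phi(z)).
\]
Applying $P_d$ and $P_c$ we get
\begin{equation}\label{eqs}
Jy=P_d(\bS+\bR),\qquad\dot\bw=\bL\bw+P_c(\bS+\bR).
\end{equation}
Our goal is a uniform bound on
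\[
Y=Y(T)=\|\rho(z)\|_{L^2}+\|w\|_{L^2L^6}+\|\bw\|_{L^2\E_{-s}},
\]
with norms taken on $[0,T]$. Since $\bw\in C(\R,\E)$, this is a
continuous function of $T$, and $Y(0)=0$.

\subsection{Estimate of the continuous variable $\bw$}

\begin{lemma}\label{rem}
We have
\[
|y|\lesssim\rho(z)+\epsilon^2\|w\|_{L^6},\qquad
\|\bR\|_\F\lesssim\epsilon Y+\epsilon Y^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{beta}, \eqref{dec} and H\"older's inequality,
$\|\beta'(A+w)-\beta'(A)\|_{L^2}\lesssim\epsilon^2\|w\|_{L^6}$. So the
first equation in \eqref{eqs} gives
$|y|\lesssim\rho(z)+\epsilon|y|+\epsilon^2\|w\|_{L^6}$, which proves the
first claim. It follows that $\bR_0$ and $(D\Phi-J)y$ are
$O(\epsilon Y)$ in $L^2\Zc$. Next, by \eqref{beta},
\[
\beta'(A+w)-\beta'(A)=\beta''(A)w+O\big((|A|+|w|)w^2\big).
\]
The function $\beta''(A)$ and its gradient are
$O(\epsilon^2\langle x\rangle^{-2s})$, so the first term is
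$O(\epsilon^2Y)$ in $L^2H^{1,s}$. The second has $L^2_x$ norm
$O(\epsilon\|w\|_{L^6}^2)$, so it is $O(\epsilon Y^2)$ in $L^1L^2$.
\end{proof}

Since $\|\bS\|_\Zc\lesssim\rho(z)$, estimate \eqref{led} now gives
\begin{equation}\label{west}
\|\bw\|_{L^2\E_{-s}}+\|w\|_{\rm St}\lesssim
\epsilon+\|\rho(z)\|_{L^2}+\epsilon Y+\epsilon Y^2 .
\end{equation}

\subsection{Estimate of the discrete variables $z$}

\begin{lemma}\label{fgr}
We have $\|\rho(z)\|_{L^2}\lesssim\epsilon+\epsilon^{1/5}Y+\epsilon Y^2$.
\end{lemma}
\begin{proof}
We solve Duhamel's formula for the contribution of the source:
\[
\int_0^TU(-t)P_c\bS\,dt=U(-T)\bw(T)-\bw(0)-\int_0^TU(-t)P_c\bR\,dt .
\]
By the a priori bound in \eqref{dec}, by \eqref{dual} and by Lemma
\ref{rem}, the right side has norm
$O(\epsilon+\epsilon Y+\epsilon Y^2)$.

Group the terms of $\bS$ by frequency, setting
$\bS_\tau=\sum_{\tau_\alpha=\tau}z^\alpha\bG_\alpha$. A minimal monomial
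has degree at least $2$. Hence $|z^\alpha|\lesssim\epsilon^2$ and, by
Proposition \ref{prof}(ii),
\[
\Big|\frac d{dt}z^\alpha+\im\tau_\alpha z^\alpha\Big|
\lesssim\epsilon\rho(z)+\epsilon|y| .
\]
So in Lemma \ref{rad} we have $d\lesssim\epsilon^2+\epsilon Y$ and
$\|\bS\|_{L^2\E_s}\lesssim Y$. The frequencies form a fixed finite set,
so we may take $\delta=\epsilon^{4/5}$. We obtain
\[
\|q_\lambda(\bS_\lambda)\|_{L^2}\lesssim\epsilon+\epsilon^{1/5}Y+\epsilon Y^2,
\qquad\lambda\in\hL .
\]
For these $\lambda$, (c) and Proposition \ref{prof}(iii) give
$\bS_\lambda=(0,-\sum_{\mu\in\hM_\lambda}z^\mu G_\mu)$. Thus, by
\eqref{half}, hypothesis (H7) says that
$\rho(z)\lesssim\sum_{\lambda\in\hL}q_\lambda(\bS_\lambda)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Since $u(-t)$ is also a solution, it suffices to treat $t\ge0$. By
\eqref{west} and Lemma \ref{fgr},
\[
Y\le C(\epsilon+\epsilon^{1/5}Y+\epsilon Y^2)
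\]
with $C$ independent of $T$. For small $\epsilon$, the bound $Y\le1$
thus implies $Y\le2C\epsilon<1$. By continuity $Y(T)\le2C\epsilon$ for
all $T$. Then \eqref{west} gives \eqref{str} for $\widetilde u=w$.

The function $|z|^{2N+2}\lesssim\rho(z)^2$ is integrable on
$[0,\infty)$. It is also Lipschitz, because $\dot z=X(z)+y$ is bounded.
Hence $z(t)\to0$. As $A(z)$ is a polynomial with Schwartz coefficients
and $A(0)=0$, we have
$|A(z(t))(x)|\le C_k|z(t)|\langle x\rangle^{-k}$ for every $k$, and
$A(z(t))\to0$ in $H^1$.

Finally, as in \eqref{flat}, we have $\dot\bw=\bL_0\bw+\bF$ with
$\bF=P_c(\bS+\bR)-(0,Vw)$. The norm of $\bF$ in $\F$ is $O(\epsilon)$ on
$[0,\infty)$, and so it tends to $0$ on $[t,\infty)$ as $t\to\infty$.
By Theorem \ref{free},
\[
U_0(-t)\bw(t)=\bw(0)+\int_0^tU_0(-t')\bF(t')\,dt'
\]
converges in $\E$ to a vector $(u_+,v_+)$ of norm $O(\epsilon)$. The
first component of $U_0(t)(u_+,v_+)$ is $K_0'(t)u_++K_0(t)v_+$, and
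\eqref{scat} follows.\qed

\appendix

\section{Proof of Proposition \ref{same}}

We first recall how the hypothesis is formulated in
\cite[Sections 4.2 and 5]{BC}. A real vector $\bu=(u,v)$ has
coordinates $(\xi,f)$ given by
\[
P_d\bu=J\xi,\qquad f=\Pi\bu:=2^{-1/2}\big(B^{1/2}P_cu+\im B^{-1/2}P_cv\big).
\]
One fixes a smooth canonical transformation $\Tr$ near $0$, which
differs from the identity by a smoothing map vanishing to third order,
and which puts the Hamiltonian in normal form. At the points with $f=0$
the transformed vector field is then
\begin{equation}\label{nf}
\dot\xi_j=-\im\omega_j\xi_j-\im\,\partial_{\bar\xi_j}Z_0(\xi)+O(|\xi|^{2N+3}),
\qquad\dot f=-\im\Theta(\xi)+O(|\xi|^{2N+3}).
\end{equation}
Here $Z_0$ is a real polynomial whose monomials have frequency $0$ and
degree at least $4$. The polynomial $\Theta$ has coefficients in
$P_c\Sc$ and monomials of frequency greater than $m$. In the notation
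of \cite{BC}, $\Theta$ is $\bar G$, and its holomorphic coefficients
$\Theta_\mu$ are the $\overline{\Phi_{0\mu}}$. Let $M$ be the set of
heavy $\mu$ with $|\mu|\le2N+3$. Hypothesis (H7) of \cite{BC} is that,
for some $c>0$ and all small $\xi$,
\begin{equation}\label{theirs}
\sum_\lambda\lambda\,\gamma_\lambda\Big(\sum_{\mu\in M,\ \mu\cdot\omega=\lambda}
\xi^\mu\Theta_\mu\Big)\ge c\sum_{\mu\in M}|\xi^\mu|^2 .
\end{equation}
Condition (H7$'$) is that, for each $\lambda\in\hL$, the Gram matrix of
$(\Theta_\mu)_{\mu\in\hM_\lambda}$ with respect to $\gamma_\lambda$ is
invertible.

We claim that for any such $\Tr$, any $\lambda\in\hL$ and any complex
numbers $c_\mu$,
\begin{equation}\label{shell}
\gamma_\lambda\Big(\sum_{\mu\in\hM_\lambda}c_\mu\Theta_\mu\Big)
=\frac1{2\lambda}\gamma_\lambda\Big(\sum_{\mu\in\hM_\lambda}c_\mu G_\mu\Big).
\end{equation}
This proves the proposition. Indeed, by (b), the indices in
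$M\setminus\hM$ change the square root of either side of \eqref{theirs}
by $O(|\xi|\rho(\xi))$. So they can be dropped, and \eqref{shell} makes
\eqref{theirs} equivalent to (H7). Also, (H7$'$) says that the forms
\eqref{shell} are positive definite, which implies (H7).

To prove \eqref{shell}, regard $\Tr$ as taking values in $\E$ and put
$\Psi(\xi)=\Tr(\xi,0)=J\xi+O(|\xi|^3)$. Being canonical, $\Tr$ carries
the transformed vector field to that of \eqref{sys}. Thus, with
$\dot\xi$ and $\dot f$ standing for the functions of $\xi$ in
\eqref{nf},
\[
\bL\Psi+\bN(\Psi)-D\Psi(\xi)\dot\xi
=\partial_f\Tr(\xi,0)\dot f+\partial_{\bar f}\Tr(\xi,0)\overline{\dot f}.
\]
We compare the Taylor coefficients of $\xi^\mu$, for $\mu$ light or in
$\hM$. As $|\mu|\le N+1$, the error terms in \eqref{nf} do not
contribute.

The monomials of $\partial_{\bar\xi_j}Z_0$ have frequency $\omega_j$,
like those of $X_j$. So the coefficient on the left is given by
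\eqref{holo}, with $\Psi$ in place of $\Phi$. On the right,
$\overline\Theta$ has no holomorphic monomials, and those of $\Theta$
are heavy. So the coefficient on the right is $0$ for light $\mu$, and
is $-\im\,\partial_f\Tr(0,0)\Theta_\mu$ for $\mu\in\hM$. As in the proof
of Proposition \ref{prof}(iii), the light equations reproduce the
recursion \eqref{rec}. For $\mu\in\hM_\lambda$ we therefore get
\[
(\bL+\im\lambda)\Psi_\mu-(0,G_\mu)=-\im\,\partial_f\Tr(0,0)\Theta_\mu .
\]
Apply $\Pi$, extended complex linearly. Since $\Pi\bL=-\im B\Pi$ and
$\Pi\,\partial_f\Tr(0,0)$ is the identity,
\[
\Theta_\mu=(2B)^{-1/2}P_cG_\mu+(B-\lambda)\Pi\Psi_\mu
=(2\lambda)^{-1/2}P_cG_\mu+(B-\lambda)h_\mu
\]
for some $h_\mu\in L^2$. The last term does not affect the limit
\eqref{gamma}, because
$\|1_{(\lambda-\delta,\lambda+\delta)}(B)(B-\lambda)h_\mu\|_{L^2}
\le\delta\|h_\mu\|_{L^2}$. This proves \eqref{shell}.\qed

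\end{document}
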